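\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Mat}{Mat}

\title{A direct proof of Kawahigashi's characterization\\
of commuting squares of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawahigashi proved that a finite-dimensional commuting square produces a
subfactor of finite depth exactly when it comes from a Morita equivalence by
Sato's construction. His proof rests on three papers of Sato and on a
comparison of global indices. We give a short proof that uses neither.
The two halves of the Morita equivalence come from two explicit
multiplication maps, and the converse comes from one Jones projection.
\end{abstract}

\section{Introduction}

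A nondegenerate commuting square of finite-dimensional $C^*$-algebras produces
two hyperfinite subfactors, one by horizontal and one by vertical iteration.
Answering a question of Jones, Sato \cite{S1} proved that one has finite depth
if and only if the other does, and that their global indices agree. He then
related their fusion categories \cite{S2} and constructed commuting squares
from Morita equivalences \cite{S3}. Kawahigashi \cite[Theorem 3.4]{K} showed
that a slight generalization of this construction gives all commuting squares
of finite depth.

The proof in \cite{K} is the only one I know. Categorical frameworks for
commuting squares and connections are developed in \cite{Ch,DGGJ}, and the
recent papers \cite{BN,Z} use the results of \cite{K} by citation. Besides
standard subfactor theory and Ocneanu compactness, the proof in \cite{K} needs:
\begin{enumerate}\itemsep0pt
\item the transfer of finite depth and the equality of global indices
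      from \cite{S1};
\item the identification of two fusion categories in \cite[Theorem 2.4]{S2};
\item the proof of Sato's theorem in \cite{S3}, extended to a general
      bimodule, for the ``if'' direction;
\item a lemma deducing Morita equivalence from equality of global indices
      \cite[Lemma 3.3]{K};
\item a second compactness argument, for an enlarged array of algebras;
\item Popa's classification theorem, both to compare global indices and to
      identify the subfactor.
\end{enumerate}

\paragraph{What is new.}
We prove the whole theorem without items 1--5, and without connections,
string algebras or global indices. We keep the auxiliary factors chosen by
Sato and Kawahigashi, but verify the Morita equivalence directly
(Steps 2 and 3 of Section 4). One half is a spanning argument, and the other
is an average over a unitary group. Sato's answer to Jones' question follows
as a by-product. The ``if'' direction is proved in Section 5 by compressing
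with a Jones projection. Popa's classification is not used for the
characterization. It enters only for the supplementary anti-isomorphism
statement, which we prove for every realization of the square.

\section{Statement and standard facts}

All conditional expectations $E$ preserve the normalized trace $\tau$.

\paragraph{Grids.}
As in \cite[Section 2]{K}, take a commuting square
$B_{00}\subset B_{01},B_{10}\subset B_{11}$ of finite-dimensional
$C^*$-algebras with $B_{11}=\spn B_{01}B_{10}$ and four connected Bratteli
diagrams. Iterate the basic construction in both directions to get
$(B_{kl})_{k,l\ge0}$. Choose a nonzero projection $p\in B_{00}$ and put
$A_{kl}=pB_{kl}p$. We call $(A_{kl})$ a \emph{grid}, and write
\[
 M_k=A_{k,\infty},\qquad P_l=A_{\infty,l},\qquad L=A_{\infty,\infty}
\]
for the tracial completions. As in \cite{K}, these are hyperfinite II$_1$
factors, which presupposes that the inclusions are proper.\footnote{If
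$B_{00}=B_{10}$, then $A_{kl}=\Mat_a\otimes\Mat_b^{\otimes l}$. In the
notation below this comes from $C=D=A$, $B=\Mat_b(A)$ and
$X=L^2(A)^{\oplus a}$. The case $B_{00}=B_{01}$ is symmetric.}
Both $(M_k)$ and $(P_l)$ are Jones towers of finite index
\cite[Chapter 5]{JS}. The Jones projection $e_k$ for $M_{k-1}\subset M_k$ lies
in $A_{k+1,0}$. The commuting square condition gives
\begin{equation}\label{cs}
 E_{M_k}(A_{nl})=A_{kl}\quad(n\ge k),\qquad\text{hence}\qquad
 M_k\cap P_l=A_{kl}.
\end{equation}

\paragraph{Sato's construction.}
We write relative tensor products of bimodules by juxtaposition, $\bar Y$ for
the conjugate of $Y$, and $\mathbf 1$ for a trivial bimodule. We write
$Y\prec Z$ if $Y$ embeds in a finite direct sum of copies of $Z$.
For finite-index II$_1$ subfactors $A\subset B$ and $C\subset D$, put
\begin{align*}
 v_0&={}_AL^2(B)_B,& v_{l+1}&=\bar v_l,& V_l&=v_0v_1\cdots v_{l-1},\\
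 u_0&={}_DL^2(D)_C,& u_{k+1}&=\bar u_k,& U_k&=u_{k-1}\cdots u_1u_0,
\end{align*}
with $V_0$ and $U_0$ trivial. Note that $U_{2k}=\bar U_kU_k$. Let $\mathcal A$
be the category of $A$-$A$ bimodules $Y$ with $Y\prec V_{2l}$ for some $l$, and
$\mathcal C$ that of $C$-$C$ bimodules $Y$ with $Y\prec U_{2k}$ for some $k$.
Each subfactor has finite depth when its category has finitely many
irreducibles up to isomorphism.

A \emph{Sato datum} consists of two such subfactors, hyperfinite and of finite
depth, and a nonzero finite-index bimodule ${}_CX_A$ giving a Morita
equivalence between $\mathcal C$ and $\mathcal A$. As in \cite{K}, this means
\begin{equation}\label{morita}
 X\mathcal A\bar X\subset\mathcal C,\qquad \bar X\mathcal CX\subset\mathcal A .
\end{equation}
The datum \emph{realizes} a grid if there are $*$-isomorphisms
\[
 A_{kl}\cong\End(U_kXV_l)\qquad(k,l\ge0)
\]
under which the inclusions become $t\mapsto1_{u_k}\otimes t$ and
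$t\mapsto t\otimes1_{v_l}$. Traces are then preserved automatically, since the
union of each row has a unique tracial state.

\begin{theorem}
For a grid $(A_{kl})$ the following are equivalent.
\begin{enumerate}\itemsep0pt
\item[\rm(i)] $M_0\subset M_1$ has finite depth.
\item[\rm(ii)] $P_0\subset P_1$ has finite depth.
\item[\rm(iii)] The grid is realized by a Sato datum.
\end{enumerate}
For every Sato datum realizing the grid, $M_0\subset M_1$ is anti-isomorphic
to $C\subset D$.
\end{theorem}

This contains \cite[Theorem 3.4]{K}, with one point of notation to explain.
The last assertion is printed there with ``$B\subset B_1$'' in place of
$C\subset D$. As the proof in \cite{K} shows, those letters denote the basic
construction of the inclusion called $S\subset R$ in that proof. This is
exactly the subfactor $C\subset D$ of Section 4 below. They cannot denote the
basic construction of the datum's $A\subset B$, because $[B:A]$ and
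$[M_1:M_0]$ may differ.

\paragraph{Standard facts.}
The proof of the equivalence uses the following textbook material.

\smallskip\noindent
\textbf{(F1) Basic construction} \cite[\S1]{PP1}, \cite{PP2}.
Let $N\subset M$ have index $\lambda<\infty$ and Jones projection $e$. There is
a finite \emph{basis} $b_i\in M$, with $x=\sum_ib_iE_N(b_i^*x)$ for $x\in M$.
For $y\in\langle M,e\rangle$ we have $ye=\lambda E_M(ye)e$. If $f\in M$ is a
projection with $E_N(f)=\lambda^{-1}$, then $N\cap\{f\}'\subset N\subset M$ is
a basic construction. In a Jones tower, $M_0\subset M_n\subset M_{2n}$ is a
basic construction.

\smallskip\noindent
\textbf{(F2) Bimodules} \cite{Bi}, \cite[Chapter 9]{EK}.
Let $(P_l)$ be the Jones tower of $A=P_0\subset P_1=B$. Then $P_l$ is the
algebra of right-module endomorphisms of $V_l$, compatibly with the left action
of $A$ and with $t\mapsto t\otimes1$. Hence, for a subfactor $S\subset A$ and
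$j\le l$,
\[
 S'\cap P_l=\End({}_SV_l),\qquad
 P_j'\cap P_l=1_{V_j}\otimes\End(v_j\cdots v_{l-1}),\qquad
 V_{2l}\cong{}_AL^2(P_l)_A .
\]
A finite-index bimodule $Y\ne0$ is a finite sum of irreducibles. By Frobenius
reciprocity there is an isometric intertwiner $r:\mathbf 1\to Y\bar Y$ such
that $t\mapsto(t\otimes1_{\bar Y})(1_W\otimes r)$ is injective on $\End(WY)$
for every $W$.

\smallskip\noindent
\textbf{(F3) Finite depth} \cite[\S4.6]{GHJ}, \cite[\S3]{P1}.
A subfactor $M_0\subset M_1$ of index $\lambda$ has finite depth if and only if
the number of simple summands of $M_0'\cap M_n$ is bounded. In that case its
principal graph has norm $\lambda^{1/2}$, each $M_k\subset M_{k+1}$ has finite
depth, and $E_{M_k'\cap M_{k+1}}(e_k)=\lambda^{-1}$. Moreover there is $d\ge1$
with
\begin{equation}\label{depth}
 1\in\spn\,(M_0'\cap M_n)\,e_n\,(M_0'\cap M_n)\qquad(n\ge d).
\end{equation}

\noindent
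\textbf{(F4) Ocneanu compactness} \cite[\S5.7]{JS}.
For every grid, of any depth, $M_0'\cap M_k\subset A_{k0}$. The case $p=1$
implies the general case, since
$M_0'\cap M_k=p(B_{0,\infty}'\cap B_{k,\infty})$.

\section{The commutants of a Jones tower}

The following lemma concerns a single subfactor and is classical
(see \cite{P1,P2}). We include a proof to show that it needs no
classification theory. The cut-down in (b) is modelled on Wenzl's estimate for
relative commutants \cite{W}.

\begin{lemma}
Let $(M_k)$ be the Jones tower of a finite-depth subfactor of index
$\lambda>1$, let $L$ be its tracial completion, and put $R_k=M_k'\cap L$.
\begin{enumerate}\itemsep0pt
\item[\rm(a)] The $R_k$ are hyperfinite II$_1$ factors, and
$R_{k+2}\subset R_{k+1}\subset R_k$ is a basic construction.
\item[\rm(b)] $R_k'\cap L=M_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $E_{M_n}$ shows that $\bigcup_nM_k'\cap M_n$ is dense in $R_k$. This
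union is infinite-dimensional, and it has a unique tracial state by finite
depth and Perron--Frobenius theory. So $R_k$ is a hyperfinite II$_1$ factor.
For the rest we may shift the tower and take $k=0$.

(a) Let $e=e_1\in R_0$, and let $(b_i)$ be a basis of $M_1$ over $M_0$. For
$x\in R_0$ put $y=\sum_ib_ixb_i^*$. For $m\in M_1$, both $my$ and $ym$ equal
$\sum_{i,j}b_jE_{M_0}(b_j^*mb_i)xb_i^*$, so $y\in R_1$. If $x=xe$, then
$ye=\sum_ib_iE_{M_0}(b_i^*)xe=x$. Thus $R_0e=R_1e$.

By (F3), $E_{R_1}(e)=E_{M_1'\cap M_2}(e)=\lambda^{-1}$. Hence
$y\mapsto\lambda^{1/2}ye$ is a unitary of left $R_1$-modules from $L^2(R_1)$
onto $L^2(R_0)e$. Comparing dimensions gives $[R_0:R_1]=\lambda$. Since
$R_2=R_1\cap\{e\}'$, the claim follows from (F1).

(b) Clearly $M_0\subset R_0'\cap L$. Let $x\in R_0'\cap L$ with
$E_{M_0}(x)=0$; we show that $x=0$. Uniqueness of the trace on $R_0$ gives
\begin{equation}\label{ind}
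 \tau(ya)=\tau(y)\tau(a)\qquad(y\in R_0'\cap L,\ a\in R_0).
\end{equation}
Let $q\in M_0'\cap M_{2n}$ be the Jones projection for $M_0\subset M_n$, and
let $z$ be its central support in $M_0'\cap M_{2n}$. The element
$x_n=E_{M_{2n}}(x)$ commutes with $M_0'\cap M_{2n}$, so
\[
 E_{M_{2n}}(xq)=x_nq\in qM_{2n}q=M_0q .
\]
But $xq\perp M_0q$ by \eqref{ind}. Hence $x_nq=0$, and so $x_nz=0$. Using
\eqref{ind} again,
\[
 \tau(z)\|x\|_2^2=\|xz\|_2^2=\|(x-x_n)z\|_2^2\le\|x-x_n\|_2^2
 \longrightarrow0\qquad(n\to\infty).
\]
It remains to bound $\tau(z)$ below. Let $\Gamma$ be the adjacency matrix of
the principal graph, with root $*$ and unit Perron--Frobenius vector $\mu$.
The projection $q$ has trace $\lambda^{-n}$ and is minimal in the summand
labelled $*$, which has size $(\Gamma^{2n})_{**}$. So
$\tau(z)=\lambda^{-n}(\Gamma^{2n})_{**}\ge\mu_*^2>0$ for all $n$.
\end{proof}

\section{From finite depth to a Sato datum}

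Assume (i), and put $R_k=M_k'\cap L$. By (F4), $R_0\subset P_0$. Let $R_{-1}$
be the basic construction of $R_1\subset R_0$, and set
\[
 (A\subset B)=(P_0\subset P_1),\qquad (C\subset D)=(R_0\subset R_{-1}),\qquad
 X={}_CL^2(A)_A .
\]
All four factors are hyperfinite. We show that this is a Sato datum realizing
the grid.

\paragraph{Step 1: the algebras.}
By \eqref{cs}, part (b) of the Lemma, and (F2),
\begin{equation}\label{end}
 A_{kl}=M_k\cap P_l=R_k'\cap P_l=\End({}_{R_k}V_l).
\end{equation}
It remains to trade restriction to $R_k$ for tensoring with $U_k$. Put
$\rho_k={}_{R_{k+1}}L^2(R_k)_{R_k}$ for $k\ge-1$, so that
${}_{R_k}V_l=\rho_{k-1}\cdots\rho_0XV_l$. For $k\ge0$, the factor $R_{k-1}$ is
the basic construction of $R_{k+1}\subset R_k$. So the bimodule
$G_k={}_{R_{k-1}}L^2(R_k)_{R_{k+1}}$ is invertible, and
$\bar\rho_{k-1}\cong G_k\rho_k$. Define invertible bimodules by
$H_{-1}=L^2(D)$, $H_0=L^2(C)$ and $H_{k+1}=H_{k-1}G_k$. Starting from
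$u_0=\bar\rho_{-1}$ and taking conjugates, we get by induction
\[
 u_k\cong H_{k-1}\bar\rho_{k-1}\bar H_k\cong H_{k+1}\rho_k\bar H_k .
\]
Fix unitaries $u_kH_k\cong H_{k+1}\rho_k$. Composing them gives
\begin{equation}\label{H}
 U_k\cong H_k\rho_{k-1}\cdots\rho_0=H_k\bigl({}_{R_k}L^2(C)_C\bigr).
\end{equation}
As $H_k$ is invertible, $t\mapsto1_{H_k}\otimes t$ now identifies \eqref{end}
with $\End(U_kXV_l)$. The horizontal inclusion is $t\mapsto t\otimes1$ by (F2).
The vertical inclusion becomes $t\mapsto1\otimes t$, because the fixed unitary
carries $1_{u_kH_k}\otimes t$ to $1_{H_{k+1}\rho_k}\otimes t$.

\paragraph{Step 2: $X$ has finite index and $X\mathcal A\bar X\subset\mathcal C$.}
By (F1) and \eqref{cs}, $A_{n+1,l}\,e_n=A_{nl}\,e_n$. By (F4),
$M_0'\cap M_n\subset A_{nl}\cap C$, and also $e_n\in C$. So multiplying
\eqref{depth} on the left by $A_{n+1,l}$ gives
\[
 A_{n+1,l}\subset\spn A_{n+1,l}\,e_nC\subset\spn A_{nl}\,C\qquad(n\ge d).
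\]
By induction, $\spn A_{dl}\,C$ is dense in $L^2(P_l)$. Let $a_1,\dots,a_m$ be
a linear basis of $A_{dl}$. The $a_i$ commute with $R_d$, so
\[
 L^2(C)^{\oplus m}\to L^2(P_l),\qquad(\eta_i)\mapsto\sum_ia_i\eta_i,
\]
is a bounded $R_d$-$C$ bimodule map with dense range. Taking $l=0$ shows that
$[A:C]<\infty$. For general $l$, polar decomposition gives
${}_{R_d}L^2(P_l)_C\prec{}_{R_d}L^2(C)_C$. By \eqref{H} and (F2), this says
that $U_dXV_{2l}\bar X\prec U_d$. Since $\mathbf 1\prec\bar U_dU_d$, we obtain
\begin{equation}\label{bound}
 XV_{2l}\bar X\prec U_{2d}\qquad\text{for all }l .
\end{equation}

\paragraph{Step 3: $\bar X\mathcal CX\subset\mathcal A$.}
Fix $k$. By \eqref{H}, $\bar XU_{2k}X=\overline{U_kX}\,U_kX$ is isomorphic to
\[
 K=L^2(A)\otimes_{R_k}L^2(A).
\]
Let $(c_i)$ be a basis of $A$ over $R_k$. Every $\xi\in K$ equals
$\sum_ic_i\otimes\xi_i$, where $\xi\mapsto\xi_i\in L^2(A)$ is the bounded map
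$a\otimes b\mapsto E_{R_k}(c_i^*a)b$. For a unitary $g\in A_{kl}$, define the
bounded map
\[
 \Phi_g:K\to L^2(P_l),\qquad \Phi_g\xi=\sum_ic_i\,g\,\xi_i .
\]
Since $g$ commutes with $R_k$, we have $\Phi_g(a\otimes b)=agb$. So $\Phi_g$ is
an $A$-$A$ bimodule map.

Now average over the unitary group of $A_{kl}$. For $y\in L$ we have
$\int g^*yg\,dg=E_{A_{kl}'\cap L}(y)$. As $l\to\infty$ this converges strongly
to $E_{R_k}(y)$, because the algebras $A_{kl}'\cap L$ decrease to
$M_k'\cap L=R_k$. Therefore
\[
 \int\|\Phi_g\xi\|^2\,dg
 =\sum_{i,j}\bigl\langle E_{A_{kl}'\cap L}(c_j^*c_i)\xi_i,\xi_j\bigr\rangle
 \ \longrightarrow\
 \sum_{i,j}\bigl\langle E_{R_k}(c_j^*c_i)\xi_i,\xi_j\bigr\rangle=\|\xi\|^2 .
\]
So on each irreducible summand of $K$ some $\Phi_g$ is nonzero. That summand
then embeds in $L^2(P_l)\cong V_{2l}$ for some $l$. Hence $K\in\mathcal A$.

\paragraph{Step 4: both subfactors have finite depth.}
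By \eqref{bound} and Step 3, for all $k$ and $l$,
\[
 V_{2l}\prec\bar X(XV_{2l}\bar X)X\prec\bar XU_{2d}X,\qquad
 U_{2k}\prec X(\bar XU_{2k}X)\bar X\prec U_{2d}.
\]
The right-hand sides are fixed bimodules of finite index. So $\mathcal A$ and
$\mathcal C$ have finitely many irreducibles.

\medskip
This proves that (i) implies (iii) and (ii). Exchanging rows and columns shows
that (ii) implies (i).

\section{From a Sato datum to finite depth}

Now let $A_{kl}=\End(U_kXV_l)$ for an arbitrary Sato datum realizing the grid.
Fix $0\le j\le k$, and put $W=u_{k-1}\cdots u_j$ and $Y=U_jX$. We claim that
\begin{equation}\label{flat}
 M_j'\cap M_k=\End(W)\otimes1_Y .
\end{equation}
Inside $A_{kl}=\End(WYV_l)$ we have $A_{jl}=1_W\otimes\End(YV_l)$. This gives
the inclusion $\supset$.

Conversely, let $t\in M_j'\cap M_k$. By (F4), $t\in A_{k0}=\End(WY)$. For every
$V=V_{2l}$,
\[
 t\otimes1_V\quad\text{commutes with}\quad 1_W\otimes\End(YV).
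\]
This property of $V$ passes to finite multiples and to direct summands, so it
holds for all $V\in\mathcal A$. By \eqref{morita} we may take
$V=\bar YY=\bar XU_{2j}X$.

Let $r:\mathbf 1\to Y\bar Y$ be as in (F2). Then $t\otimes1_{\bar Y}\otimes1_Y$
commutes with $1_W\otimes rr^*\otimes1_Y$. Tensoring with $1_Y$ is faithful, so
$t\otimes1_{\bar Y}$ commutes with the Jones projection $1_W\otimes rr^*$.
Its compression
$s=(1_W\otimes r^*)(t\otimes1_{\bar Y})(1_W\otimes r)\in\End(W)$ therefore
satisfies
\[
 (t\otimes1_{\bar Y})(1_W\otimes r)=(1_W\otimes r)\,s
 =(s\otimes1_Y\otimes1_{\bar Y})(1_W\otimes r).
\]
By Frobenius reciprocity, $t=s\otimes1_Y$. This proves \eqref{flat}.

In particular $M_0'\cap M_k\cong\End(U_k)$. The number of simple summands of
this algebra is bounded, because $C\subset D$ has finite depth. So (iii)
implies (i), and the equivalence is proved.

\paragraph{The anti-isomorphism.}
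Here, and only here, we use Popa's theorem \cite{P1,P2}:
\emph{a hyperfinite II$_1$ subfactor $N_0\subset N_1$ of finite index and
finite depth, with Jones tower $(N_k)$, is anti-isomorphic to the tracial
completion of $\bigcup_kN_2'\cap N_k\subset\bigcup_kN_1'\cap N_k$.}
Call this completion the \emph{model} of the subfactor.

Let $(D_k)$ be the Jones tower of $D_0=C\subset D_1=D$. By (F2),
$D_j'\cap D_k=1_{\bar U_j}\otimes\End(\bar W)$. By \eqref{flat}, the transpose
$\End(W)\to\End(\bar W)$, $s\mapsto\overline{s^*}$, gives $*$-anti-isomorphisms
\[
 M_j'\cap M_k\longrightarrow D_j'\cap D_k
\]
compatible with the inclusions in $j$ and $k$. They preserve the trace, since
the union over $k$ has only one tracial state. So the models of
$M_0\subset M_1$ and $C\subset D$ are anti-isomorphic. By Popa's theorem, so are
the two subfactors. \qed

\paragraph{Remark.}
Some form of Popa's theorem is needed for this last step. When $A\subset B$
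equals $C\subset D$ and $X$ is trivial, the grid is the canonical array of
higher relative commutants. The last assertion of the Theorem then says that
this array determines the subfactor, which is Popa's finite-depth
classification.

\end{document}
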